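\documentclass[11pt, a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{conj}{Conjecture}

\newcommand{\fas}{{\rm fas}}
\newcommand{\fasd}{{\rm fasd}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof that Oriented Graphs of Maximum Degree Four Decompose into Three Feedback Arc Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A feedback arc set (FAS) of a digraph is a set of arcs meeting every directed cycle. Gutin, Nielsen, Yeo and Zhou proved that the arc set of every oriented graph of maximum degree at most 4 can be partitioned into three FASs. In particular, for any nonnegative arc weights, some FAS carries at most a third of the total weight. We give a self-contained one-page proof of their theorem. It is a single induction that deletes one vertex at a time, with a hypothesis strengthened by precoloring two stars. The proof also finds the partition in linear time.
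\end{abstract}

\section{Introduction}

We follow \cite{BJG} for standard digraph terminology. An {\em oriented graph}, or {\em orgraph}, is a finite digraph $D=(V(D),A(D))$ with no loops, parallel arcs or directed 2-cycles. A {\em feedback arc set (FAS)} of $D$ is a set of arcs that meets every directed cycle. We write $\fas(D)$ for the least size of an FAS. If the arcs have nonnegative weights with sum $w(D)$, then $\fas_w(D)$ is the least weight of an FAS.

Upper bounds on these parameters in terms of the maximum degree $\Delta$ go back to Berger and Shor \cite{BS1997} in the unweighted case and to Alon \cite{Alon2002} in the weighted case. Recently Zhou \cite{Zhou2026} showed that $\fas_w(D)\le(\frac12-\frac{\sqrt2}{6\sqrt{\Delta}})w(D)$ for every weighted orgraph $D$. For $\Delta=4$ the coefficient is about $0.382$. The sharp unweighted bound $\fas(D)\le |A(D)|/3$ is due to Hanauer, Brandenburg and Auer \cite{HBA2013} for $\Delta\le4$, and to Gutin, Lei, Yeo and Zhou \cite{GLYZ} for $\Delta\le 5$.

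A partition of $A(D)$ into FASs gives a bound for all weightings at once. Let $\fasd(D)$ be the largest number of parts in such a partition, with $\fasd(D)=\infty$ for acyclic $D$. This is the parameter in Woodall's conjecture \cite{Woo1978} on planar digraphs. Let $\D_{\Delta,g}$ consist of the orgraphs with maximum degree at most $\Delta$ and no directed cycle shorter than $g$, and let $\fasd(\Delta,g)$ be the least value of $\fasd$ on this class. Gutin, Nielsen, Yeo and Zhou \cite[Theorem 1]{GNYZ} proved that $\fasd(4,3)=3$.

Their proof, the only earlier one we know of, constructs three orderings of the vertices. A short induction \cite[Lemma 1]{GNYZ} deals with orgraphs having no component in which all in- and out-degrees equal 2. Most of the work is in the remaining case. It takes a lemma on transitive triangles, a lemma that carries suborderings along anti-directed paths, and an analysis of six ways in which one or two such paths can end.

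In Section \ref{sec:proof} we prove the same theorem by one induction, which uses no orderings, transitive triangles or anti-directed paths and relies on no earlier result. In Section \ref{sec:conclusion} we note two by-products and discuss maximum degree 5.

Several ingredients come from earlier work. Deleting a vertex and treating its entering and leaving arcs as two blocks is the method of Berger and Shor \cite{BS1997}. Passing from a vertex of in- or out-degree one to the corresponding neighbor is the step of \cite[Lemma 1]{GNYZ}. Good arc-colorings, monochromatic sets of entering or leaving arcs, and the crosswise coloring in our Case 1 all occur in \cite[Section 3]{GNYZ}, where they are used for maximum degree 3. Our contribution is the induction hypothesis, Theorem \ref{thm:stars}, which controls two such sets at once.

\vspace{2mm}

It remains to fix some {\bf terminology and notation}. All cycles are directed. The sets of arcs leaving and entering a vertex $v$ of $D$ are $A^+(v)$ and $A^-(v)$. Their sizes are $d^+(v)$ and $d^-(v)$, and the {\em degree} of $v$ is $d^+(v)+d^-(v)$. These symbols always refer to the orgraph named $D$. A {\em coloring} is a map $A(D)\to\{1,2,3\}$, and it is {\em good} if all three colors appear on every cycle. A set of arcs {\em has color $i$} if each of its arcs does, so the empty set has every color.

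\section{Proving $\fasd(4,3)=3$ by precoloring two stars}\label{sec:proof}

A coloring is good exactly when each of its three color classes is an FAS. We therefore prove the following theorem by finding a good coloring. (A class can be empty only if the orgraph is acyclic.)

\begin{thm}[\cite{GNYZ}]\label{thm:main}
The arc set of every $D\in\D_{4,3}$ has a partition into three feedback arc sets.
\end{thm}

The lightest of the three sets has at most a third of the total weight, and a directed triangle does not have four disjoint FASs. This gives the following.

\begin{cor}[\cite{GNYZ}]
Every weighted $D\in\D_{4,3}$ satisfies $\fas_w(D)\le w(D)/3$, and $\fasd(4,3)=3$.
\end{cor}

\subsection{Preliminary results}

We call $A^+(v)$ and $A^-(v)$ the two {\em stars at $v$}. A {\em light star} of an orgraph is a set of arcs that is either empty or a star at a vertex of degree at most 3.

\begin{observation}\label{obs}
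Let $D\in\D_{4,3}$ and $v\in V(D)$.
\begin{itemize}
\item[(a)] If $T$ is a light star of $D$, then $T\cap A(D-v)$ is a light star of $D-v$.
\item[(b)] If $vu\in A(D)$, then $A^+(u)$ is a light star of $D-v$.
\end{itemize}
\end{observation}

\begin{proof}
In (a), the intersection is either empty or a star at the same vertex as $T$, and the degree of that vertex has not increased. In (b), $uv$ is not an arc, so $A^+(u)$ is a star at $u$ in $D-v$, where $u$ has degree at most 3.
\end{proof}

\subsection{Main theorem}

Theorem \ref{thm:main} is the case $S=T=\emptyset$ of the next statement.

\begin{thm}\label{thm:stars}
Let $S$ and $T$ be light stars of $D\in\D_{4,3}$. Put $t=1$ if $S\cap T\ne\emptyset$, and $t=2$ otherwise. Then $D$ has a good coloring in which $S$ has color 1 and $T$ has color $t$.
\end{thm}

\begin{proof}
We use induction on $|V(D)|$; there is nothing to prove if $D$ has no arcs. In each case below we delete a vertex $v$ and color $D-v$ by induction, so only the cycles through $v$ need to be checked. Since colors can be permuted, in $D-v$ we may give two disjoint light stars any two distinct colors, and two intersecting light stars any common color.

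Reversing all arcs preserves light stars and good colorings. Also, if only one of $S$ and $T$ is nonempty, we may assume that it is $S$, by exchanging the two sets and the colors 1 and~2.

\medskip
\noindent\textbf{Case 1}: $S=T=\emptyset$.

Let $v$ be any vertex. Reversing all arcs if necessary, assume that its out-neighbors are $u_1,\dots,u_k$ with $0\le k\le 2$. The sets $A^+(u_i)$ are disjoint, and they are light stars of $D-v$ by Observation \ref{obs}(b). Hence $D-v$ has a good coloring in which each $A^+(u_i)$ has color $i$. Give $vu_i$ color $3-i$, and give $A^-(v)$ color 3. A cycle through $v$ uses an arc of $A^-(v)$, then some $vu_i$, and then an arc of $A^+(u_i)$. These arcs have colors $3$, $3-i$ and $i$, so the coloring is good.

\medskip
\noindent\textbf{Case 2}: $S\neq\emptyset$.

Then $S$ is a star at a vertex $v$ of degree at most 3. Let $\overline S$ be the other star at $v$. Reversing all arcs if necessary, assume that $d^+(v)\le1$. Put $R=A^+(u)$ if $v$ has an out-neighbor $u$, and $R=\emptyset$ otherwise. By Observation \ref{obs}, both $R$ and $T'=T\cap A(D-v)$ are light stars of $D-v$. Every cycle through $v$ meets each of $S$, $\overline S$ and $R$. So a good coloring of $D-v$ extends to a good coloring of $D$ whenever these three sets receive three different colors.

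\medskip
\noindent\textbf{Subcase 2a}: $R\cap T'=\emptyset$.

Take a good coloring of $D-v$ in which $R$ has color 3 and $T'$ has color $t$. Give $S$ color 1 and $\overline S$ color 2. This is a good coloring of $D$. If $T$ has arcs incident with $v$, then, as $T$ is a star, they all enter $v$ or all leave $v$. Thus either they all lie in $S$ and $t=1$, or they all lie in $\overline S$ and $t=2$. Hence $T$ has color $t$.

\medskip
\noindent\textbf{Subcase 2b}: $R\cap T'$ contains an arc $uz$.

Then $T=A^+(u)$ or $T=A^-(z)$, so an arc of $T$ incident with $v$ would have to be $uv$ or $vz$. But $uv\notin A(D)$ because $D$ is oriented, and $vz\notin A(D)$ because $u$ is the only out-neighbor of $v$. Hence $T=T'$ and $t=2$. Take a good coloring of $D-v$ in which $R$ and $T$ both have color 2. Giving $S$ color 1 and $\overline S$ color 3 yields the required coloring of $D$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

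The proof of Theorem \ref{thm:stars} has two by-products. First, every cycle of the resulting coloring has three {\em consecutive} arcs with different colors. Indeed, each case produces such arcs on the cycles through $v$, and the property survives reversing arcs and permuting colors. Second, the coloring can be computed from adjacency lists in time $O(|V(D)|)$. The colors given to the arcs at $v$ are determined by the two prescribed stars and their colors, without reference to the coloring of $D-v$. So each step takes constant time: it colors the arcs at $v$, deletes $v$, and passes on two new stars with prescribed colors.

For maximum degree 5, Observation \ref{obs}(b) fails, since $u$ may have in-degree and out-degree 2 in $D-v$. Our argument therefore does not settle the following conjecture, which to our knowledge is still open.

\begin{conj}[Gutin, Nielsen, Yeo and Zhou \cite{GNYZ}]
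$\fasd(5,3)=3$.
\end{conj}

It would be interesting to know whether a hypothesis that prescribes the colors of more stars can prove it.

\end{document}
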